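\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
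\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SSu}{SS}

\title{Monodromy of parabolic Lusztig varieties over splitting spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro showed that the local systems obtained by projecting a Lusztig variety to a partial flag variety come from representations of products of symmetric groups. They conjectured that, for an irreducible permutation, forgetting the last space of a flag $V_1\subset\dots\subset V_d\subset\C^n$ only produces permutation representations. This would imply the positivity in Haiman's conjecture. We prove that these local systems are constant on an explicit set of supports, which omits at most a fraction $3d^3/(2n)$ of them. This extends a theorem of McNulty on the support formed by the torus-fixed flags. On the same set we obtain a positive recursion and a character formula for the local systems of every Lusztig variety. We also prove the conjecture of Abreu and Nigro on codominant supports, and disprove their parabolic extension of Haiman's conjecture for every $n\ge5$.
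\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Haiman \cite{Hai} conjectured that the Frobenius character $\ch(q^{\ell(w)/2}C'_w)$ of each Kazhdan--Lusztig element of the Hecke algebra of $S_n$ is $h$-positive. For codominant, that is, $312$-avoiding permutations, this is a statement about chromatic quasisymmetric functions. It was proved at $q=1$ by Hikita \cite{Hik}, and coefficientwise in the preprint \cite{OAI}. For arbitrary $w$ it is open, although McNulty \cite{McN} has settled the coefficients of hook shape.

By a theorem of Lusztig (see \cite{AN2}), the character in question is that of the monodromy action on $IH^*(\Y_w(X))$, for $X$ regular semisimple. Here $G=GL_n$, and $\Y_w(X)$ is the fiber over $X\in G$ of the \emph{Lusztig variety}
\[
\Y_w=\{(X,gB);\ g^{-1}Xg\in\overline{B\dot wB}\}.
\]
Abreu and Nigro \cite{AN} proposed to split this representation by projecting to a partial flag variety $G/P_J$. The supports of the summands are the \emph{parabolic Lusztig varieties} $\Y_{z,J}$, indexed by the minimal coset representatives $z\in{}^JS_n$. Their main result \cite[Theorem 1.3]{AN} is that the local systems on these supports come from representations of certain products of symmetric groups. It does not say which representations occur.

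For Haiman's conjecture it suffices to consider $J=\{d+1,\dots,n-1\}$, with $1\le d\le n$. Then $G/P_J$ is the \emph{splitting space} $\B_d$ of flags $V_1\subset\dots\subset V_d\subset\C^n$, and the index set is
\[
{}^dS_n=\{z\in S_n;\ z^{-1}(d+1)<\dots<z^{-1}(n)\}.
\]
We write $\Y_{z,d}$ for $\Y_{z,J}$. For $z\in{}^dS_n$, let $k(z)$ be the largest $k\le n-d$ such that $z$ fixes the last $k$ letters, and let $\bar z\in{}^dS_{n-k(z)}$ be the restriction of $z$. We call $z$ \emph{generating} if $k(z)=0$. An irreducible permutation, one lying in no proper standard Young subgroup, is generating.

Let $e<d$, let $f\colon G\times\B_d\to G\times\B_e$ be the forgetful map, and let $w\in{}^dS_n$. By \cite[Theorem 1.6 and Corollary 1.7]{AN},
\begin{equation}\label{eq:dec}
f_*IC_{\Y_{w,d}}=\bigoplus_{z\in{}^eS_n}IC_{\Y_{z,e}}(\rho^{e,d}_{z,w}),
\end{equation}
where $\rho^{e,d}_{z,w}$ is a graded representation of $S_{k(z)}$. For $d=n$ these are the local systems of $\Y_w$ itself, and we denote them by $\rho^e_{z,w}$.

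Conjecture 1.8 of \cite{AN} states that $\rho^{d-1,d}_{z,w}$ is a permutation representation whenever $w$ is irreducible. When $z$ is the identity, whose variety consists of the torus-fixed flags, McNulty \cite[Proposition 8.10]{McN} proved that it is a multiple of the trivial representation. This is the key step in his proof of unimodality for hooks. We prove the same conclusion for almost every $z$.

\begin{definition}\label{def:chain}
Let $z\in{}^eS_n$ and $i\in[e]=\{1,\dots,e\}$. Let $a_i$ be the least positive integer with $z^{a_i}(i)\le e$, and put $\sigma(i)=z^{a_i}(i)$. For distinct $i,j\in[e]$, write
\[
j\prec i\quad\text{if}\quad a_i-a_j\ \ge\ \mathbf 1_{j>i}+\mathbf 1_{\sigma(j)>\sigma(i)}.
\]
This is a partial order. We say that $z$ is a \emph{chain} if it is a total order.
\end{definition}

The definition depends only on $\bar z$. It is modelled on the poset that Shi \cite{Shi} attaches to an affine permutation.

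\begin{example}\label{exa:chain}
The identity is a chain, and so is every $z$ whose return times $a_i$ differ pairwise by at least $2$. For $e=2$, the only permutations which are not chains are those with $\sigma=12$ and $a_1=a_2+1$, and those with $\sigma=21$ and $a_1=a_2$. These are $n-1$ of the $n(n-1)$ elements of ${}^2S_n$. In general the proportion of non-chains is at most $3e^3/(2n)$ (Lemma \ref{lem:count}).
\end{example}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le e<d\le n$, let $w\in{}^dS_n$ be generating, and let $z\in{}^eS_n$ be a chain. Then every Specht module occurring in $\rho^{e,d}_{z,w}$ has at most $d-e$ rows. In particular, the group $S_{k(z)}$ acts trivially on $\rho^{d-1,d}_{z,w}$.
\end{theorem}

Thus, as long as $d=o(n^{1/3})$, Conjecture 1.8 of \cite{AN} holds for every $w$ and for a proportion of the supports tending to $1$. For the local systems of an arbitrary Lusztig variety, we get a recursion with nonnegative coefficients.

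\begin{corollary}\label{cor:rec}
Let $e<n$ and let $z\in{}^eS_n$ be a chain. There are polynomials $b_{z,y}\in\NN[q]$ such that, for all $w\in S_n$,
\[
\ch(\rho^e_{z,w})=\sum_{y\in{}^{e+1}S_n,\ k(y)\le k(z)}b_{z,y}(q)\,h_{k(z)-k(y)}\,\ch(\rho^{e+1}_{y,w}).
\]
Here $\ch(\rho^n_{y,w})=\delta_{y,w}$.
\end{corollary}

The proof also computes the $h$-expansion of $\ch(\rho^e_{z,w})$ for every $w\in S_n$ and every chain $z$, see Theorem \ref{thm:formula}.

McNulty's argument uses Kazhdan--Lusztig cells to bound the number of rows in the global intersection cohomology. Ours is different. We blow up $\B_d$ along the loci where $V_d$ lies in an $X$-invariant hyperplane, so that each point determines a vector bundle of degree $-n$ on $\PP^1$ (Section \ref{sec:bundles}). The direct images of the blown-up varieties satisfy an exact recursion (Section \ref{sec:projections}). We then show that the extra summands created by the blow-up are never supported on a chain (Section \ref{sec:monodromy}).

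These steps adapt known ideas. The bundle is that of Martin and Hermann \cite{MH} in linear systems theory, where the $a_i$ are the controllability indices. The blow-up is a space of Hecke modifications as in \cite{Lau}, and the recursion is a form of the compatibility of Hecke operators with constant terms. Locating supports by singular support is the method of \cite{MS}.

Our last two results settle the two conjectures in \cite[Section 8]{AN}. Their proofs do not depend on Theorem \ref{thm:main}. The first is \cite[Conjecture 8.4]{AN}.

\begin{theorem}\label{thm:codominant}
If $w\in S_n$ is codominant and $\rho^d_{z,w}\ne0$, then $z$ is codominant.
\end{theorem}

Conjecture 8.1 of \cite{AN} predicts that $\ch(IH^*(\Y_{w,J}(X)))$ is $h$-positive for all $w$ and $J$. It is false.

\begin{theorem}\label{thm:toric}
Let $n\ge5$, $c=23\cdots n1$ and $J=\{2,\dots,n-2\}$. The coefficient of $h_{n-2,1,1}$ in $\ch(IH^*(\Y_{c,J}(X)))$ is $-(q^2+q^3+\dots+q^{n-3})$.
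\end{theorem}

We do not prove Conjecture 1.8 of \cite{AN} on the remaining supports, and so we do not prove Haiman's conjecture. Section \ref{sec:further} explains where the method stops.

\section{Preliminaries}

In this section we fix notation and list the results we quote. Intersection complexes are normalized to lie in degree $0$ on a dense open subset of their support, and we call them \emph{simple} when their local system is irreducible. In Frobenius characters, $q$ has cohomological degree $2$. We write $S^\lambda$ for a Specht module and $M^\alpha$ for a Young permutation module. We denote by $G^{rs}$ the regular semisimple locus and by $\chi_X$ the characteristic polynomial of $X$.

\subsection{Parabolic Lusztig varieties}\label{sec:cells}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis and $E_\bullet$ the standard flag, and let $\dot z\epsilon_i=\epsilon_{z(i)}$. For $z\in{}^JS_n$, the \emph{cell} $\Y^\circ_{z,J}$ is the image in $G\times G/P_J$ of $\{(X,gB);\ g^{-1}Xg\in B\dot zB\}$. By \cite{Lus,He}, the cells partition $G\times G/P_J$. The cell $\Y^\circ_{z,J}$ is smooth, irreducible and locally closed of dimension $n^2+\ell(z)$, and its closure $\Y_{z,J}$ is a union of cells.

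\begin{lemma}\label{lem:count}
The map $z\mapsto(\sigma,a)$ is a bijection from ${}^eS_n$ to the set of pairs with $\sigma\in S_e$, $a\in\mathbb Z_{\ge1}^e$ and $\sum a_i\le n$. We have $\sum a_i=n-k(z)$. The proportion of non-chains in ${}^eS_n$ is at most $3e^3/(2n)$.
\end{lemma}
\begin{proof}
For $j>e$ we have $z^{-1}(j)\le j$, and equality for $j$ forces equality for all larger letters. Hence each letter $j\le n-k(z)$ is uniquely of the form $z^r(i)$, with $i\le e$ and $0\le r<a_i$. The monotonicity of $z^{-1}$ says exactly that these letters are ordered lexicographically by $(r,i)$. This gives the bijection.

There are $\binom ne$ vectors $a$. For fixed $i<j$, at most $3\binom{n-1}{e-1}=\frac{3e}n\binom ne$ of them satisfy $|a_i-a_j|\le1$, as one sees by deleting $a_j$. Now sum over the $\binom e2$ pairs.
\end{proof}

Let $K$ be a $GL_{n-m}$-equivariant complex on $GL_{n-m}^{rs}\times\B_d$, and let $F$ be a representation of $S_m$. Consider the variety of pairs $(X,V_\bullet)\in G^{rs}\times\B_d$ equipped with an $X$-stable decomposition $\C^n=V'\oplus V''$ such that $\dim V''=m$ and $V_d\subset V'$. On it, take the complex given by $K$ at $(X|_{V'},V_\bullet)$, and tensor it with the local system that $F$ attaches to the orderings of the eigenvalues of $X|_{V''}$. We denote by $K*F$ its direct image under the finite map to $G^{rs}\times\B_d$.

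By \cite[Section 7]{AN}, the part of $\Y_{z,d}$ over $G^{rs}$ is the birational image of the locus where $m=k(z)$ and $(X|_{V'},V_\bullet)\in\Y_{\bar z,d}$. Moreover $IC_{\Y_{z,d}}(\rho)=IC_{\Y_{\bar z,d}}*\rho$ there. Hence, if $z$ is obtained from $z'$ by appending $m$ fixed points, and $f$ is a forgetful map, then
\begin{equation}\label{eq:star}
IC_{\Y_{z',d}}(\rho)*F=IC_{\Y_{z,d}}(\Ind(\rho\otimes F)),\qquad f_*(K*F)=(f_*K)*F.
\end{equation}
The second identity is proper base change.

For diagonal regular $X$, the variety $\Y_w(X)$ has a projective resolution of Bott--Samelson type on which the diagonal torus has finitely many fixed points (see \cite{AN2}). So $IH^i(\Y_w(X))$ vanishes for odd $i$. Over $\FF_q$, all Frobenius eigenvalues on it equal $q^{i/2}$. Since $IC_{\Y_{w,d}}$ is a summand of the direct image of $IC_{\Y_w}$, the representations in \eqref{eq:dec} lie in even degrees.

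\subsection{Singular support}\label{sec:ss}
The singular support $\SSu(K)$ of a constructible complex on a smooth complex variety is a closed subset of the cotangent bundle. We use the following properties \cite[Chapter V]{KS}.
\begin{enumerate}
\item If $g$ is proper and $\theta\in\SSu(g_*K)$ is a covector at $x$, then $g^*\theta\in\SSu(K)$ at some point of $g^{-1}(x)$.
\item If $g$ is smooth, then $\SSu(g^*K)$ consists of the pullbacks of the covectors in $\SSu(K)$.
\item If $Z$ is smooth and locally closed, and $K$ has a simple summand with support $\overline Z$, then $\SSu(K)$ contains the conormal bundle of $Z$.
\item If $K$ is equivariant, then each covector in $\SSu(K)$ is conormal to the orbit through its base point.
\end{enumerate}

\subsection{Trace functions}\label{sec:trace}
We will consider finitely many direct images of intersection complexes under proper maps defined over $\mathbb Z$. By \cite[Section 6]{BBD}, their decompositions over $\C$ agree with their $\ell$-adic decompositions over $\overline\FF_p$ for large $p$. Fix such a $p$, and a power $q_0$ of $p$ over which all the simple summands $A$ are defined and pure of weight $0$.

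Let $K$ be one of these direct images, so that geometrically $K=\bigoplus_{A,i}A\otimes W_A^i[-i]$. Frobenius acts on $W_A^i$ with weight $i$. For $q=q_0^r$, the trace function of $K$ on $\FF_q$-points is
\[
t_K=\sum_A m_A(K)\,t_A,\qquad m_A(K)=\sum_i(-1)^i\tr(\mathrm{Fr}_q,W_A^i).
\]
For large $r$ the functions $t_A$ are linearly independent. To see this, restrict a relation to a small open subset of a maximal support, and use the orthogonality estimates for pure local systems \cite{Del}. Hence $m_A(K)$ depends linearly on $t_K$. Since the $W_A^i$ have distinct weights, they all vanish if $m_A(K)=0$ for all large $r$.

\section{Parabolic varieties and bundles on the projective line}\label{sec:bundles}

In this section we describe the cells of generating permutations by vector bundles, and then construct the blow-up. The ground field $\Bbbk$ is $\C$ or a finite field, and $V=\Bbbk^n$.

A \emph{flagged bundle} is a vector bundle on $\PP^1$ with complete flags in its fibers at $0$ and $\infty$. Let $t$ be the coordinate on $\PP^1$. For $X\in G$, let $\V_X$ be the torsion sheaf whose space of sections is $V$, with $t$ acting as $X$. Its support avoids $0$ and $\infty$. For $V_\bullet\in\B_d$, put
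\[
\E(X,V_\bullet)=\ker(V_d\otimes\OO\to\V_X).
\]
This bundle has no nonzero sections. Any subsheaf of $V_d\otimes\OO$ that agrees with it near $0$ and $\infty$ is given the flag $V_\bullet$ at both points. We call the pair $(X,V_\bullet)$ \emph{generating} if $V_d\otimes\OO\to\V_X$ is onto. This is an open condition, and it means that $\E(X,V_\bullet)$ has degree $-n$.

\begin{example}\label{exa:Ey}
Let $y\in{}^dS_n$ be generating, with data $(\sigma,a)$, and put $\E_y=\E(\dot y,E_\bullet)$. The relation $t^{a_i}\epsilon_i-\epsilon_{\sigma(i)}$ spans a line subbundle $\LL_i\cong\OO(-a_i)$ of $\E_y$. Its fiber is spanned by $\epsilon_i$ at $\infty$ and by $\epsilon_{\sigma(i)}$ at $0$. Comparing degrees gives $\E_y=\bigoplus_i\LL_i$.

A map $\LL_i\to\LL_j$ is a section of $\OO(a_i-a_j)$. As an endomorphism of $\E_y$, it preserves the flags exactly when it vanishes at $\infty$ if $j>i$, and at $0$ if $\sigma(j)>\sigma(i)$. So for $i\ne j$, a nonzero such map exists if and only if $j\prec i$.
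\end{example}

We call two pairs \emph{equivalent} if they are related by the action of $G$ and by moves $(X,V_\bullet)\mapsto(hX,V_\bullet)$, where $h$ preserves $V_\bullet$ and acts trivially on $V/V_d$. For $V_\bullet=E_\bullet$, these $h$ form a normal subgroup $Q$ of the stabilizer $P$ of $E_\bullet$, and $Q\subset B$. Hence the equivalence classes correspond to the orbits on $G$ of the connected group $Q\rtimes P$, and each cell is a union of classes.

\begin{proposition}\label{prop:orbits}
Every flagged bundle of rank $d$ and degree $-n$ without nonzero sections is isomorphic to $\E_y$ for a unique generating $y\in{}^dS_n$. The generating pairs in $\Y^\circ_{y,d}$ are those whose flagged bundle is isomorphic to $\E_y$, and they form one equivalence class.
\end{proposition}
\begin{proof}
Write the bundle as $\bigoplus_jU_j\otimes\OO(-j)$. Its automorphisms act on the fibers at $0$ and $\infty$ through a parabolic subgroup of $GL(\bigoplus U_j)$. The two unipotent components can be chosen independently, because a section of $\OO(j)$ with $j\ge1$ can take any values at two points. We may therefore assume that both flags are compatible with the decomposition $\bigoplus U_j$. In each $U_j$, choose a basis adapted to the two induced flags. This splits the flagged bundle into line bundles of negative degree. By Lemma \ref{lem:count} and Example \ref{exa:Ey}, it is some $\E_y$.

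Next we recover a generating pair, up to equivalence, from its flagged bundle $\E$. The sequence $0\to\E\to V_d\otimes\OO\to\V_X\to0$ gives
\[
H^1(\E(-\infty))=V,\qquad H^1(\E)=V/V_d.
\]
The maps $1,t\colon\E(-\infty)\to\E$ induce the projection $\pi\colon V\to V/V_d$ and the map $\pi X$. The connecting homomorphisms identify the fibers of $\E$ at $\infty$ and $0$ with the kernels of $\pi$ and $\pi X$. They carry the two flags to $V_\bullet$ and $X^{-1}V_\bullet$.

Suppose that $(X,V_\bullet)$ and $(X',V'_\bullet)$ have isomorphic flagged bundles. After acting by the induced automorphism of $V$, we have $V'_\bullet=V_\bullet$, $\pi X'=\pi X$ and $X'^{-1}V_\bullet=X^{-1}V_\bullet$. Then $h=X'X^{-1}$ is an allowed move. Thus every generating pair with bundle $\E_y$ is equivalent to $(\dot y,E_\bullet)\in\Y^\circ_{y,d}$. The remaining claims follow because the cells are disjoint.
\end{proof}

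Over $\FF_q$, the trace function of $IC_{\Y_{y,d}}$ is constant on equivalence classes. For generating $y$, its restriction to generating pairs is therefore a function $\phi_y$ on the isomorphism classes in Proposition \ref{prop:orbits}. The $\phi_y$ are unitriangular for the closure order, so they form a basis of the space of such functions.

\begin{construction}
Let $\widetilde\X$ be the variety of triples $(X,V_\bullet,\G)$, where $(X,V_\bullet)\in G^{rs}\times\B_d$ and $\G\subset\E(X,V_\bullet)$ is a subsheaf with
\[
(V_d\otimes\OO)/\G\cong\OO/(\chi_X).
\]
The projection $\beta\colon\widetilde\X\to G^{rs}\times\B_d$ is projective, and it is an isomorphism over the generating pairs. For generating $y$, let $\widetilde\Y_y$ be the closure of the locus where $\G\cong\E_y$, and put
\[
\widetilde K_y=\beta_*IC_{\widetilde\Y_y}.
\]
\end{construction}

Let $\HH$ be the variety of pairs $(X,\G)$, where $X\in G^{rs}$ and $\G\subset\OO^d$ satisfies $\OO^d/\G\cong\OO/(\chi_X)$ and $H^0(\G)=0$. Let $\widetilde\X'\to\widetilde\X$ be the torsor of bases of $V_d$ adapted to the flag.

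\begin{lemma}\label{lem:blowup}
The natural map $\widetilde\X'\to\HH$ is smooth, and the pullback of $IC_{\widetilde\Y_y}$ to $\widetilde\X'$ comes from $\HH$. The trace of $IC_{\widetilde\Y_y}$ at $(X,V_\bullet,\G)$ is $\phi_y(\G)$. Finally, $\widetilde K_y$ is the direct sum of $IC_{\Y_{y,d}}$ and a complex supported on non-generating pairs.
\end{lemma}
\begin{proof}
A point of $\widetilde\X'$ over $(X,\G)$ is a map $s\colon\OO^d/\G\to\V_X$ that is injective on the constant sections. So $\widetilde\X'$ is open in a vector bundle of rank $n$ over $\HH$. The isomorphisms $s$ are the points over generating pairs. They are dense in each fiber, and each rational fiber contains a rational one.

The condition $\G\cong\E_y$ is a condition on $\HH$, and closures and intersection complexes commute with smooth pullback. This proves the first claim. The trace can then be computed at an isomorphism $s$, which proves the second. The third follows from the decomposition theorem.
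\end{proof}

\section{Projections between splitting spaces}\label{sec:projections}

In this section we work over $\FF_q$ and compute the trace functions of the direct images of $\widetilde K_y$. Let $\phi$ be a function on flagged bundles of rank $d$ and degree $-n$ without nonzero sections, extended by zero to the other flagged bundles. Put
\[
\widetilde\phi(X,V_\bullet)=\sum_{(X,V_\bullet,\G)\in\widetilde\X(\FF_q)}\phi(\G).
\]
By Lemma \ref{lem:blowup}, the trace function of $\widetilde K_y$ is $\widetilde\phi_y$.

Let $\G'$ be a flagged bundle of rank $d-1$ and degree $m-n$ without nonzero sections, where $m\ge0$. Let $\Delta$ be the divisor $0+\infty$. We define two averages.
\begin{itemize}
\item $A_m^+\phi(\G')$ is the average of $\phi(\G)$ over the extensions $0\to\G'\to\G\to\OO(-m)\to0$, that is, over $\Ext^1(\OO(-m),\G')$.
\item $A_m^-\phi(\G')$ is the average of $\phi(\G)$ over the extensions $0\to\OO(-m)\to\G\to\G'\to0$ with a splitting along $\Delta$, that is, over $\Ext^1(\G',\OO(-m)(-\Delta))$.
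\end{itemize}
In both cases the fibers of $\G'$ at $0$ and $\infty$ are hyperplanes in those of $\G$, and this defines the flags of $\G$. We put
\begin{equation}\label{eq:D}
D_m\phi=\frac{q^{n-d+1}A_m^+\phi-q^{(d-1)m}A_m^-\phi}{q-1}.
\end{equation}

\begin{proposition}\label{prop:step}
Fix $X\in G^{rs}(\FF_q)$ and a flag $V_1\subset\dots\subset V_{d-1}$. Then
\[
\sum_{V_d\supset V_{d-1}}\widetilde\phi(X,V_1\subset\dots\subset V_d)=\sum_{V'}\widetilde{D_{n-\dim V'}\phi}\,(X|_{V'},V_1\subset\dots\subset V_{d-1}),
\]
where $V'$ runs over the $X$-stable subspaces of $\FF_q^n$ containing $V_{d-1}$.
\end{proposition}
\begin{proof}
Choose an adapted basis of $V_{d-1}$, and let $\E'=\ker(\OO^{d-1}\to\V_X)$. The $X$-stable subspaces are the images of $R(X)$, for the monic divisors $R$ of $\chi_X$. So the right side is the sum of $D_{\deg R}\phi(\G')$ over the set
\[
\Sigma=\{(R,\G');\ \G'\subset\E',\ \OO^{d-1}/\G'\cong\OO/(\chi_X/R)\}.
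\]
Indeed, such a $\G'$ exists only if $V_{d-1}$ lies in the image of $R(X)$. We write $m=\deg R$, and $\I_R\cong\OO(-m)$ for the ideal sheaf of the zeros of $R$.

For any $v\in V$, let $\E_v$ be the kernel of the map $\OO^{d-1}\oplus\OO\to\V_X$ sending the last basis vector to $v$. Let $N(v)$ be the sum of $\phi(\G)$ over the $\G\subset\E_v$ with $\OO^d/\G\cong\OO/(\chi_X)$, with the standard flags. If $v\in V_{d-1}$, a unitriangular change of basis gives $N(v)=N(0)$. Each $V_d$ arises from $q^{d-1}(q-1)$ vectors $v$. So the left side equals
\begin{equation}\label{eq:left}
\frac{1}{q^{d-1}(q-1)}\Big(\sum_{v\in V}N(v)-q^{d-1}N(0)\Big).
\end{equation}

Consider a pair $(v,\G)$ counted in $\sum_vN(v)$. The sheaf $\G'=\G\cap\OO^{d-1}$ and the image $\I_R$ of $\G$ in the last summand give an element of $\Sigma$. Given this element, the possible $\G$ are parametrized by $\Hom(\I_R,\OO^{d-1}/\G')$, which has dimension $n-m$. Since $\chi_X$ is squarefree, we have $\OO^d/\G=\OO^{d-1}/\G'\oplus\OO/(R)$. So each $\G$ lies in $\E_v$ for exactly $|\Hom(\OO/(R),\V_X)|=q^m$ vectors $v$. The extension class of $\G$ is given, up to sign, by the connecting map
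\[
\Hom(\I_R,\OO^{d-1}/\G')\to\Ext^1(\I_R,\G').
\]
This linear map is onto, because $\Ext^1(\I_R,\OO^{d-1})=0$. Therefore
\[
\sum_{v\in V}N(v)=\sum_{(R,\G')\in\Sigma}q^nA_m^+\phi(\G').
\]

Now consider $\G\subset\E'\oplus\OO$ counted in $N(0)$. Its image $\G'$ in $\E'$ and its intersection $\I_R$ with the last summand give an element of $\Sigma$. Given this element, the possible $\G$ are parametrized by $\Hom(\G',\OO/(R))$, which has dimension $(d-1)m$. The decomposition $\OO^{d-1}\oplus\OO$ splits $\G$ along $\Delta$. The class of this split extension is given by the connecting map
\[
\Hom(\G',\OO/(R))\to\Ext^1(\G',\I_R(-\Delta))
\]
of the sequence $0\to\I_R(-\Delta)\to\OO(-\Delta)\to\OO/(R)\to0$. It is onto, because $\Ext^1(\G',\OO(-2))=H^0(\G')^*=0$. Therefore
\[
N(0)=\sum_{(R,\G')\in\Sigma}q^{(d-1)m}A_m^-\phi(\G').
\]
Substituting both sums in \eqref{eq:left} finishes the proof.
\end{proof}

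The point of the proposition is that $D_m\phi$ depends on $V'$ only through its dimension. Let $w\in{}^dS_n$ be generating and let $\alpha\in\NN^{d-e}$. Define numbers $c_{\alpha,y}(w)$ by
\begin{equation}\label{eq:c}
D_{\alpha_{d-e}}\cdots D_{\alpha_1}\phi_w=\sum_yc_{\alpha,y}(w)\,\phi_y,
\end{equation}
where $y$ runs over the generating elements of ${}^eS_{n-|\alpha|}$. Each operator is formed with the rank and degree of the function it acts on.

\begin{corollary}\label{cor:steps}
For the forgetful map $f\colon G^{rs}\times\B_d\to G^{rs}\times\B_e$, we have
\[
t_{f_*\widetilde K_w}=\sum_{\alpha\in\NN^{d-e}}\sum_yc_{\alpha,y}(w)\,t_{\widetilde K_y*M^\alpha}.
\]
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:step} $d-e$ times, each time inside the stable subspace produced by the previous step. For fixed $\alpha$ and $y$, we obtain the sum of $\widetilde\phi_y(X|_{V'},V_\bullet)$ over the descending sequences of rational stable subspaces with successive codimensions $\alpha_1,\dots,\alpha_{d-e}$ and last term $V'\supset V_e$. This sum is the trace function of $\widetilde K_y*M^\alpha$.
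\end{proof}

\section{Monodromy on chains}\label{sec:monodromy}

This section is devoted to the proof of Theorem \ref{thm:main}. We begin over $\C$, with flags of length $e$, by introducing coordinates.

Let $\M$ be the variety of pairs $(x,u)$, where $x_1,\dots,x_n$ are distinct nonzero numbers and $u$ is an $n\times e$ matrix of rank $e$, with rows $u_1,\dots,u_n$. We map it to $G^{rs}\times\B_e$ by taking $X=\operatorname{diag}(x)$ and letting $V_i$ be spanned by the first $i$ columns of $u$. The action map $G\times\M\to G^{rs}\times\B_e$ is smooth and onto, so equivariant complexes can be studied on $\M$. In these coordinates,
\[
\E(X,V_\bullet)=\{g\in\OO^e;\ u_a\,g(x_a)=0\text{ for all }a\},
\]
and the pair is generating when no row vanishes. A point of $\widetilde\X$ over $(x,u)$ is a choice of lines $\ell_a\ni u_a$ of row vectors, and its image in $\HH$ is $(x,\ell)$. We write covectors on $\M$ as
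\[
\theta=\sum_a(\xi_a\,dx_a+du_a\,p_a),
\]
where the $\xi_a$ are scalars and the $p_a$ are column vectors. Let $\mathfrak n$ be the space of strictly upper triangular $e\times e$ matrices.

\begin{lemma}\label{lem:conormal}
At a generating point of $\M$, the covector $\theta$ is conormal to the cell through that point if and only if the following hold: $u_ap_a=0$ for all $a$, $\sum_ap_au_a\in\mathfrak n$, and there is $N\in\mathfrak n$ with
\begin{equation}\label{eq:conormal}
u_a\Big(N+\sum_{b\ne a}\frac{x_a}{x_a-x_b}\,p_bu_b\Big)=x_a\xi_a\,u_a\qquad\text{for all }a.
\end{equation}
\end{lemma}
\begin{proof}
We first allow $X$ to be any invertible matrix. By Proposition \ref{prop:orbits}, the tangent space at $(X,u)$ to the preimage of the cell is spanned by the vectors
\[
([Y,X],Yu),\qquad(0,uT),\qquad(uCX,0),
\]
where $Y$ is arbitrary, $T$ is upper triangular, and $C$ is an $e\times n$ matrix with $Cu$ upper triangular. Let $p$ be the matrix with columns $p_a$. The covector $\tr(\Xi\,dX)+\tr(p\,du)$ kills these three families exactly when
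\[
X\Xi-\Xi X+up=0,\qquad pu\in\mathfrak n,\qquad X\Xi u=uN\text{ for some }N\in\mathfrak n.
\]
The slice $\M$ is transverse to the $G$-orbits, so restriction to $\M$ identifies the conormal spaces, with $\xi_a=\Xi_{aa}$. For diagonal $X$, the first equation says that $u_ap_a=0$, and that $\Xi_{ab}=-u_ap_b/(x_a-x_b)$ for $a\ne b$. Row $a$ of the third equation then becomes \eqref{eq:conormal}.
\end{proof}

\begin{lemma}\label{lem:regular}
At any generating point in the cell of a generating chain, there is a conormal covector, with matrix $N$ as in Lemma \ref{lem:conormal}, such that
\[
\Phi(t)=N+\sum_b\frac{t}{t-x_b}\,p_bu_b
\]
has rank $e-1$ for all but finitely many $t$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:orbits} and Example \ref{exa:Ey}, the flagged bundle of the point is $\E=\bigoplus\LL_i$. Let $i_1\prec\dots\prec i_e$, and let $\Phi$ be a sum of nonzero flag-preserving maps $\LL_{i_{j+1}}\to\LL_{i_j}$, one for each $j<e$. This endomorphism of $\E$ is nilpotent of generic rank $e-1$. View it as a matrix of rational functions through $\E\subset\OO^e$. Then $\Phi(0)$ and $\Phi(\infty)$ lie in $\mathfrak n$.

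Near $x_a$, the bundle $\E$ contains $(t-x_a)\OO^e$ and the constant vectors in $\ker u_a$. The first inclusion shows that $\Phi$ has at most a simple pole at $x_a$, and that $u_a$ kills the image of the residue. The second shows that the residue kills $\ker u_a$. So the residue is $x_ap_au_a$ for some $p_a$ with $u_ap_a=0$. Thus $\Phi$ has the stated form with $N=\Phi(0)$, and $\sum p_bu_b=\Phi(\infty)-\Phi(0)\in\mathfrak n$.

Finally, $u_a\Phi(t)$ is regular at $x_a$, with value the left side of \eqref{eq:conormal}. This value kills $\ker u_a$, because $\Phi$ preserves $\E$. So it is a multiple of $u_a$, and this defines $\xi_a$.
\end{proof}

\begin{proposition}\label{prop:support}
Let $y\in{}^eS_n$ be generating, and let $z\in{}^eS_n$ be a chain with $k(z)>0$. Then no simple summand of $\widetilde K_y$ has support $\Y_{z,e}$.
\end{proposition}
\begin{proof}
Suppose that one does. Fix $S\subset[n]$ of size $k(z)$. Let $Z\subset\M$ be the smooth locus where $u_a=0$ for $a\in S$, and where $(x_b,u_b)_{b\notin S}$ is a generating point in the cell of $\bar z$. By Section \ref{sec:ss}(3), the conormal bundle of $Z$ lies in $\SSu(\widetilde K_y)$.

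Choose $(x_b,u_b)_{b\notin S}$, and take the covector
\[
\theta'=\sum_{b\notin S}(\xi_b\,dx_b+du_b\,p_b)
\]
and the matrices $N$ and $\Phi$ given by Lemma \ref{lem:regular}. For $a\in S$, choose $x_a$ such that $\Phi(x_a)$ has rank $e-1$. Its left kernel is a line, and we choose a column $p_a$ that this line does not kill. The covector
\[
\theta=\theta'+\sum_{a\in S}du_a\,p_a
\]
is conormal to $Z$ at $(x,u)$. By Section \ref{sec:ss}(1), we have $\beta^*\theta\in\SSu(IC_{\widetilde\Y_y})$ at some point $(x,u,\ell)$.

Choose nonzero vectors $u'_a\in\ell_a$ for $a\in S$, and put $u'_b=u_b$ for $b\notin S$. By Lemma \ref{lem:blowup} and Section \ref{sec:ss}(2), the covector $\beta^*\theta$ is pulled back from $\HH$. In particular it vanishes on the direction in which $u_a$ moves inside $\ell_a$. Hence
\begin{equation}\label{eq:contra}
u'_ap_a=0\qquad\text{for all }a\in S.
\end{equation}
At a point with $u_a=0$, the form $\beta^*du_a$ takes its values in $\ell_a$. So \eqref{eq:contra} gives $\beta^*\theta=\theta'$.

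The generating point $(x,u')$ has the same image in $\HH$ as $(x,u,\ell)$, and $\theta'$ only involves the indices outside $S$. Using Section \ref{sec:ss}(2) again, we find that $\theta'\in\SSu(IC_{\Y_{y,e}})$ at $(x,u')$. By Section \ref{sec:ss}(4), it is conormal to the cell through $(x,u')$.

Lemma \ref{lem:conormal} now gives a matrix $N'$ satisfying \eqref{eq:conormal} for $\theta'$ at $(x,u')$. The components of $\theta'$ indexed by $S$ are zero, so $N$ and $N'$ satisfy the same equations for $b\notin S$. Thus $u_b(N'-N)=0$ for all $b\notin S$. These rows span, so $N'=N$. For $a\in S$, equation \eqref{eq:conormal} now reads $u'_a\Phi(x_a)=0$. So $u'_a$ spans the left kernel of $\Phi(x_a)$, and \eqref{eq:contra} contradicts the choice of $p_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All supports in \eqref{eq:dec} meet the regular semisimple locus, so we work over $G^{rs}$. Let $\lambda$ be a partition of $k(z)$, and put $A=IC_{\Y_{z,e}}(S^\lambda)$.

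We first find the multiplicity of $A$ in $\widetilde K_y*M^\alpha$. Let $A'$ be a simple summand of $\widetilde K_y$. On $\M$, the complex $A'*M^\alpha$ is a direct sum over the subsets $S$ of size $|\alpha|$. The term of $S$ lives on the locus where $u_a=0$ for $a\in S$, and consists of copies of $A'$ in the other variables. So $A$ can occur in $A'*M^\alpha$ only if $A'$ has support $\Y_{z',e}$ with $\overline{z'}=\bar z$.

Such a $z'$ is a chain, so $k(z')=0$ by Proposition \ref{prop:support}. Lemma \ref{lem:blowup} then gives $y=\bar z$, and shows that $A'$ is the single summand $IC_{\Y_{y,e}}$. By \eqref{eq:star}, the multiplicity of $A$ in $\widetilde K_y*M^\alpha$ is therefore zero unless $y=\bar z$. In that case it is the Kostka number $K_{\lambda\alpha}$, in degree $0$.

We now pass to $\FF_q$ as in Section \ref{sec:trace}, and take the coefficient of $t_A$ in Corollary \ref{cor:steps}. For all large powers $q$ of $q_0$ we get
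\begin{equation}\label{eq:mult}
m_A(f_*\widetilde K_w)=\sum_{\alpha\in\NN^{d-e},\ |\alpha|=k(z)}c_{\alpha,\bar z}(w)\,K_{\lambda\alpha}.
\end{equation}
If $\lambda$ has more than $d-e$ rows, then all these Kostka numbers vanish. By purity, $A$ does not occur in $f_*\widetilde K_w$. By Lemma \ref{lem:blowup}, the complex $f_*IC_{\Y_{w,d}}$ is a direct summand of $f_*\widetilde K_w$, so $A$ does not occur in it either.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
Factor the projection through $\B_{e+1}$, and let $f$ be the last step. The summand indexed by $y\in{}^{e+1}S_n$ is $IC_{\Y_{\bar y,e+1}}*\rho^{e+1}_{y,w}$. By \eqref{eq:star}, its direct image is $(f_*IC_{\Y_{\bar y,e+1}})*\rho^{e+1}_{y,w}$. It contributes to $z$ only if $k(y)\le k(z)$. In that case it contributes $\Ind(\rho^{e,e+1}_{z',\bar y}\otimes\rho^{e+1}_{y,w})$, where $z'$ is the restriction of $z$ to $[n-k(y)]$. By Theorem \ref{thm:main}, the first factor is a graded trivial representation of $S_{k(z)-k(y)}$. Let $b_{z,y}$ be its Poincar\'e polynomial.
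\end{proof}

When $d=n$, every pair is generating and $\beta$ is an isomorphism. Moreover $\phi_w(\E_x)$ is the Kazhdan--Lusztig polynomial $P_{x,w}(q)$. In this case \eqref{eq:mult} determines the local system completely.

\begin{theorem}\label{thm:formula}
Let $w\in S_n$ and let $z\in{}^eS_n$ be a chain, with $e<n$. Define $c_{\alpha,\bar z}(w)$ by \eqref{eq:D} and \eqref{eq:c}, with $d=n$. For all large powers $q$ of $q_0$, the value of $\ch(\rho^e_{z,w})$ at $q$ is
\[
\sum_{\alpha\in\NN^{n-e},\ |\alpha|=k(z)}c_{\alpha,\bar z}(w)\,h_\alpha.
\]
\end{theorem}
\begin{proof}
Here $\widetilde K_w=IC_{\Y_w}$. Let $W_A^i$ be the multiplicity space of $A=IC_{\Y_{z,e}}(S^\lambda)$ in $f_*IC_{\Y_w}$. Pushing forward to $G^{rs}$ shows that $W_A^i$ is a Frobenius subquotient of $IH^i(\Y_w(X))$, for diagonal $X$ with entries in $\FF_q$. By Section \ref{sec:cells}, it vanishes for odd $i$, and all its Frobenius eigenvalues equal $q^{i/2}$. So the left side of \eqref{eq:mult} is the coefficient of $s_\lambda$ in $\ch(\rho^e_{z,w})$. Multiply by $s_\lambda$ and sum over $\lambda$.
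\end{proof}

\section{Codominant permutations}\label{sec:codominant}

In this section we prove Theorem \ref{thm:codominant}. Put $\mathbf m(i)=\max\{w(1),\dots,w(i)\}$. Since $w$ is codominant, $\Y_w$ is the smooth variety defined by $XV_i\subset V_{\mathbf m(i)}$ for all $i$.

\begin{proof}[Proof of Theorem \ref{thm:codominant}]
By equivariance we may fix the partial flag $E_1\subset\dots\subset E_d$, and regard the direct image as a complex on $G$. It is supported on
\[
H=\{X\in G;\ XE_i\subset E_{\mathbf m(i)}\text{ whenever }\mathbf m(i)\le d\},
\]
which is open in a linear space. Let $r\colon H\to r(H)$ record the last $n-d$ rows. This map is smooth, with irreducible fibers.

The fiber of $\Y_w$ over $X\in H$ consists of the complete flags extending $E_\bullet$ with $XV_i\subset V_{\mathbf m(i)}$ whenever $\mathbf m(i)>d$. These conditions only involve $X$ modulo $E_d$, that is, $r(X)$. By proper base change, the direct image is a pullback along $r$. By \cite[4.2.6]{BBD} the same holds for its simple summands, so their supports are unions of fibers of $r$.

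Suppose that $\rho^d_{z,w}\ne0$, so that $\dot z\in H$. Suppose also that $z(j)<z(k)<z(i)$ for some $i<j<k$. The letters larger than $d$ appear in $z$ in increasing order, so $z(k)\le d$. Let $z'$ be obtained from $z$ by exchanging the entries in positions $j$ and $k$. Then $z'\in{}^dS_n$ and $\ell(z')>\ell(z)$.

The permutations $z$ and $z'$ have the same maximum on each initial segment, because of the entry $z(i)$. Hence $\dot z'\in H$. We also have $r(\dot z')=r(\dot z)$. Thus $\Y_{z,d}$ contains $(\dot z',E_\bullet)$, and with it the whole cell $\Y^\circ_{z',d}$. This cell has larger dimension than $\Y_{z,d}$, a contradiction.
\end{proof}

\section{The character of a toric parabolic variety}\label{sec:toric}

The goal of this section is to prove Theorem \ref{thm:toric}. Let $X=\operatorname{diag}(x)$ be regular. By \cite{DPS}, the variety $\Y_c(X)=\{V_\bullet;\ XV_i\subset V_{i+1}\}$ is the permutohedral variety $\Pi_n$. Its open torus orbit consists of the flags $V_i=\langle v,Xv,\dots,X^{i-1}v\rangle$, where no coordinate of $v$ vanishes. By the formula of Procesi and Stanley \cite{Sta},
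\begin{equation}\label{eq:procesi}
\ch(H^*(\Pi_n))=\sum_{k_1+\dots+k_r=n}[k_1]_q\,h_{k_1}\prod_{i\ge2}q\,[k_i-1]_q\,h_{k_i},
\end{equation}
where the $k_i$ are positive and $[k]_q=1+q+\dots+q^{k-1}$.

On the open orbit, $V_{n-1}$ is the kernel of the covector with coordinates $1/(\chi_X'(x_a)v_a)$. Multiplying these coordinates by $\chi'_X(x_a)$ identifies $\Y_{c,J}(X)$ with
\[
Z=\overline{\{(v,v^{-1})\}}\subset\PP^{n-1}\times\PP^{n-1},
\]
where $v^{-1}$ is the coordinatewise inverse. This trivializes the family over the diagonal matrices, compatibly with permutations of the coordinates. So the monodromy action is the action of $S_n$ on $IH^*(Z)$ by such permutations.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Let $g\colon\Pi_n\to Z$ be the birational toric map. The orbits of $\Pi_n$ are indexed by the ordered set partitions of $[n]$. An orbit with at least two blocks, the first being $S$ and the last $S'$, maps onto the orbit $O_{S,S'}$ of pairs with supports $S$ and $S'$. The closure of $O_{S,S'}$ is $\PP^{|S|-1}\times\PP^{|S'|-1}$. With $k=n-|S|-|S'|$, it has codimension $k+1$, and $g^{-1}(O_{S,S'})=O_{S,S'}\times\Pi_k$. Here $\Pi_0$ is a point. The decomposition theorem gives, equivariantly for $S_n$,
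\[
g_*\C=IC_Z\oplus\bigoplus_{S,S'}\C_{\overline{O}_{S,S'}}\otimes\Lambda_{S,S'}.
\]
The graded space $\Lambda_{S,S'}$ is a summand of $H^*(\Pi_k)$, so the permutations of $S$ and of $S'$ act trivially on it. By relative hard Lefschetz, $\Lambda_{S,S'}^{2j}\cong\Lambda_{S,S'}^{2(k+1-j)}$ as representations of $S_k$. In particular $\Lambda_{S,S'}=0$ for $k\le2$. Writing $\Lambda_{s,s'}$ for this representation when $|S|=s$ and $|S'|=s'$, we obtain
\begin{equation}\label{eq:toric}
\ch(IH^*(Z))=\ch(H^*(\Pi_n))-\sum_{s,s'\ge1}[s]_q[s']_q\,h_sh_{s'}\ch(\Lambda_{s,s'}).
\end{equation}

No term of \eqref{eq:procesi} has two parts equal to $1$. In the sum in \eqref{eq:toric}, only $s=s'=1$ can contribute to $h_{n-2,1,1}$, because the other candidates have $k=1$. Put $k=n-2$. The coefficient of $h_k$ in the character of a representation of $S_k$ is the trace of a $k$-cycle $\tau$. So the coefficient we want is minus the graded trace of $\tau$ on $\Lambda_{1,1}$.

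Take stalks at the point $O_{\{1\},\{n\}}$, and let $\tau$ cycle the letters $2,\dots,n-1$. The stalk of $g_*\C$ is $H^*(\Pi_k)$, on which $\tau$ has graded trace $[k]_q$ by \eqref{eq:procesi}. The other orbit closures through this point are permuted by $\tau$. The two that $\tau$ fixes have $S\cup S'=[n]$, and hence $\Lambda_{S,S'}=0$. So these closures contribute nothing to the trace.

The stalk of $IC_Z$ lies in degrees less than $k+1$. Hence, for $2j\ge k+1$, the trace of $\tau$ on $\Lambda_{1,1}^{2j}$ is $1$ if $j\le k-1$, and $0$ otherwise. By the symmetry $j\mapsto k+1-j$, the graded trace is $q^2+\dots+q^{k-1}$.
\end{proof}

\begin{example}
For $n=5$ only $\Lambda_{1,1}$ is nonzero, and it equals $H^4(\Pi_3)$. Thus $\ch(IH^*(\Y_{23451,\{2,3\}}(X)))$ is
\[
[5]_qh_5+q[3]_qh_{4,1}+(2q+3q^2+2q^3)h_{3,2}+q^2h_{2,2,1}-q^2h_{3,1,1}.
\]
\end{example}

\section{Further directions}\label{sec:further}

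\subsection{The remaining supports}
Proposition \ref{prop:support} is false without the chain hypothesis. For $n=3$ and $e=2$, the map $\beta$ blows up three lines in the flag variety, and each line supports a summand. Correspondingly, the coefficients in \eqref{eq:c} can be negative: for $n=d=3$ and $\phi=1$, equation \eqref{eq:D} gives $D_1\phi=-q$. A proof of \cite[Conjecture 1.8]{AN} along these lines would have to control the cancellation between these two effects. By Example \ref{exa:chain}, the first case left open is the following.

\begin{question}
Let $w\in{}^3S_n$ be generating, and let $z$ be one of the $n-1$ elements of ${}^2S_n$ that are not chains. Is $\ch(\rho^{2,3}_{z,w})$ $h$-positive?
\end{question}

\subsection{Positivity}
The flag variety in Theorem \ref{thm:toric} is not a splitting space, so the theorem contradicts neither Haiman's conjecture nor \cite[Conjecture 1.8]{AN}. It does show that Theorem \ref{thm:main} is particular to splitting spaces. Indeed, forgetting the single space $V_{n-1}$ maps $\Y_{c,J}$ to $G\times\B_1$, where every support is a chain. By \cite[Corollary 1.9]{AN}, one of the resulting local systems has a character that is not $h$-positive.

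\begin{question}
For which $J$ is $\ch(IH^*(\Y_{w,J}(X)))$ $h$-positive for all $w$? Does this hold when $G/P_J$ is a Grassmannian?
\end{question}

\end{document}
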